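# Two linear functions certify the ergodicity of antithetic integral feedback in unimolecular networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Antithetic integral feedback holds the mean copy number of a molecular species at a set-point in spite of reaction noise. The main theorem of Briat, Gupta and Khammash states that it does so for every stable, output controllable unimolecular network with an accessible set-point, whatever the controller gains. Here we give a short proof. We write down two linear functions of the state and show that the sum of their exponentials satisfies a Foster–Lyapunov inequality. This one inequality yields ergodicity, the moment bounds and set-point tracking, and it makes an irreducibility analysis unnecessary. The argument also gives exponential convergence of all moments, under an accessibility condition that cannot be weakened.

---

Many cells return an internal variable to its former level after a lasting change in their surroundings. In bacterial chemotaxis, this perfect adaptation has been traced to integral feedback [2]. Briat, Gupta and Khammash [1] showed that two species that annihilate each other can provide integral feedback even at low copy numbers. Their *antithetic* controller has since been built in living cells [3].

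The controller tracks its set-point as soon as the closed loop is ergodic with bounded moments, so the difficulty lies in stability. For unimolecular networks, stability is the content of Theorem 2 of [1], whose proof is placed in the supplement to that article. Later work on delays [4] and on uncertain rates [5] relies on this theorem, and we know of no independent proof. The linear Lyapunov functions that handle the open loop [6] do not extend to the closed loop. For the deterministic model, boundedness of trajectories was established only recently, by Wafi, de Oliveira and Sontag [7]. They use comparison estimates along trajectories and report that attempts with Lyapunov functions had failed.

Here we show that two linear functions suffice. The first decreases unless the actuating controller species dominates the state. The second decreases whenever the reactions are fast, and it is much larger than the first wherever the first fails to decrease. Adding their exponentials produces a Lyapunov function. The only outside result needed is the standard drift criterion of Meyn and Tweedie [8].

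Several ingredients are borrowed. The integrator $z_1-z_2$ comes from [1]. Our vectors $p$ and $w$ are those of the linear programming form of the theorem, as restated in [4, 5], and $z_2+w^Tx$ also serves as an auxiliary function in [7]. Exponentiating a function with negative drift is classical [9], as is combining several linear test functions [10]. What we add is the particular pair of functions and the comparison between them. We have not had access to the supplement of [1], so we cannot compare the two proofs line by line or exclude further overlap. No result from it is used.

## Results

### The Open-Loop Network

Consider species $\mathbf X_1,\dots,\mathbf X_d$ and finitely many mass-action reactions of order at most one. In state $x\in\mathbb N_0^d$, reaction $r$ fires at rate $\lambda_r(x)$ and adds $\zeta_r\in\mathbb Z^d$ to the state. Each $\lambda_r$ is affine with nonnegative coefficients, and it vanishes when $x+\zeta_r\notin\mathbb N_0^d$. Write

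$$\sum_r\lambda_r(x)\zeta_r=Ax+b .$$

In the notation of [1], $A=SW$ and $b=Sw_0$. An absent species cannot be consumed, so $(Ax+b)_j\ge0$ whenever $x_j=0$. Hence $b\ge 0$ and the off-diagonal entries of $A$ are nonnegative. If $A$ is Hurwitz stable, the matrix

$$-A^{-1}=\int_0^\infty e^{At}\,dt$$

is therefore nonnegative, with positive diagonal. The open-loop means then converge to $x^\circ=-A^{-1}b\ge0$.

### The Controller and Its Objectives

The controller of [1] has two species and four reactions, with positive parameters $\mu,\theta,\eta,k$:

$$\underbrace{\emptyset\xrightarrow{\ \mu\ }\mathbf Z_1}_{\text{reference}},\qquad 
\underbrace{\mathbf X_\ell\xrightarrow{\ \theta\ }\mathbf X_\ell+\mathbf Z_2}_{\text{measurement}},\qquad 
\underbrace{\mathbf Z_1+\mathbf Z_2\xrightarrow{\ \eta\ }\emptyset}_{\text{comparison}},\qquad 
\underbrace{\mathbf Z_1\xrightarrow{\ k\ }\mathbf Z_1+\mathbf X_1}_{\text{actuation}} .$$

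The closed loop is a Markov chain $Y(t)=(X(t),Z_1(t),Z_2(t))$ on $\mathbb N_0^{d+2}$. We denote its states by $y=(x,z_1,z_2)$, its generator by $\mathcal L$, and the sum of the entries of a nonnegative vector by $|\cdot|$.

Three properties are sought: ergodicity, bounded and convergent first and second moments, and convergence of $\mathbb E[X_\ell(t)]$ to $\mu/\theta$.

### Guarantees for the Closed-Loop Network

The following result is proved in the supplementary material below.

**Theorem 1 (Unimolecular Networks).** *Assume*

- *(H1) stability: $A$ is Hurwitz stable;*
- *(H2) output controllability: $[A^{-1}]_{\ell1}\neq0$;*
- *(H3) accessibility: $\mu/\theta>x^\circ_\ell$.*

*Then the following hold for all $k,\eta>0$.*

*(a) The chain $Y$ is non-explosive and has a unique stationary distribution $\pi$. From any initial distribution, the law of $Y(t)$ converges to $\pi$ in total variation.*

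*(b) From any initial state, every moment of $Y(t)$ is bounded in time and converges exponentially fast to the corresponding moment of $\pi$.*

*(c) From any initial state, $\mathbb E[X_\ell(t)]\to\mu/\theta$. Moreover,*

$$k\,\mathbb E[Z_1(t)]\to u^*:=\frac{\mu/\theta-x^\circ_\ell}{-[A^{-1}]_{\ell1}},\qquad \mathbb E[X(t)]\to x^\circ-u^*A^{-1}e_1 .$$

We now compare this statement with Theorem 2 of [1].

**Weaker hypotheses.** We do not assume irreducibility. The accessibility condition of [1] asks for a scalar $c>0$ and a vector $v>0$ with

$$v^T(A+cI)<0,\qquad \frac{\mu}{\theta}>\frac{v^Tb}{c\,v_\ell}.$$

This implies (H3), because $v^Tb=-v^TAx^\circ\ge c\,v^Tx^\circ\ge c\,v_\ell x^\circ_\ell$. Conversely, under (H1) and (H2), conclusions (a) and (b) force (H3); see Section S3.

**Stationary means.** For $b=0$, part (c) reads

$$\mathbb E[X(t)]\to\frac{\mu A^{-1}e_1}{\theta[A^{-1}]_{\ell1}},\qquad k\,\mathbb E[Z_1(t)]\to\frac{-\mu}{\theta[A^{-1}]_{\ell1}} .$$

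These are the limits printed in the arXiv version of [1], except that the factor $k$ is missing there. For $b\ne0$, the terms in $x^\circ$ must also be included. For example, if a single species is produced at rate $\beta$ and degraded at rate $\gamma x_1$, flux balance requires $k\,\mathbb E_\pi[Z_1]=\gamma\mu/\theta-\beta$.

**One linear function is not enough.** At the states with $x=0$ and $z_2=0$, every enabled reaction only adds molecules. A function that is nondecreasing in each coordinate cannot have negative drift at any of these infinitely many states. This excludes a single positive linear form, as well as its powers and exponentials.

### Application to Gene Expression

For the network

$$\mathbf X_1\xrightarrow{\gamma_1}\emptyset,\qquad \mathbf X_1\xrightarrow{k_2}\mathbf X_1+\mathbf X_2,\qquad \mathbf X_2\xrightarrow{\gamma_2}\emptyset$$

with $\ell=2$, the eigenvalues of $A$ are $-\gamma_1$ and $-\gamma_2$. Also $[A^{-1}]_{21}=-k_2/(\gamma_1\gamma_2)$ and $b=0$. Theorem 1 therefore applies for all positive parameter values, which recovers Proposition 3 of [1]. The limiting means of $X_1$, $X_2$ and $Z_1$ are

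$$\frac{\gamma_2\mu}{k_2\theta},\qquad \frac{\mu}{\theta},\qquad \frac{\gamma_1\gamma_2\mu}{k\,k_2\theta}.$$

### Stochastic and Deterministic Dynamics

The same Lyapunov function applies to the rate equations

$$\dot x=Ax+b+kz_1e_1,\qquad \dot z_1=\mu-\eta z_1z_2,\qquad \dot z_2=\theta x_\ell-\eta z_1z_2 .$$

**Proposition 2.** *Under (H1)–(H3), there is a bounded set that eventually contains every nonnegative solution of the rate equations.*

For $b=0$, the boundedness of each solution is due to [7]. The proof in Section S4 is different from theirs.

## Discussion

The proof separates two effects in antithetic control. Large excursions are suppressed for every choice of gains, by a mechanism common to the stochastic and deterministic models. Noise has a narrower role: it allows every trajectory to visit one common state. This turns boundedness into convergence of distributions, even when the deterministic model oscillates.

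We have not tried to optimize the constants. We also do not treat the bimolecular extensions mentioned in [1].

## Supplementary Material

Throughout, (H1)–(H3) are in force. We use the following standard criterion, which is Theorems 2.1 and 6.1 of [8] specialized to a countable state space.

**Drift criterion.** *Let $Y$ be a Markov chain on $\mathbb N_0^n$ with finitely many possible jumps from each state. Let $V\ge1$ have finite sublevel sets and satisfy $\mathcal LV\le C-cV$ for constants $c,C>0$.*

*(i) The chain is non-explosive, and $\mathbb E_y[V(Y(t))]\le V(y)+C/c$ for all $y$ and $t$.*

*(ii) Suppose also that some state $y^*$ can be reached from every state. Then there is a unique stationary distribution $\pi$, and $\mathbb E_\pi[V]<\infty$. Moreover, there are $B,\rho>0$ such that, for all $y$, all $t$ and all functions $f$ with $|f|\le V$,*

$$\big|\mathbb E_y[f(Y(t))]-\mathbb E_\pi[f]\big|\le B\,V(y)\,e^{-\rho t}.$$

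The bound in (i) follows from Dynkin's formula for $e^{ct}V$, stopped on leaving finite sets, and Fatou's lemma. For (ii), [8] requires finite sets to be petite for a skeleton chain. This holds because $\mathbb P_y(Y(1)=y^*)>0$ for every $y$.

### S1. The Lyapunov Function

**Lemma 3.** *There are linear functions $F,G$ and positive constants $\alpha,a,c,C$ such that $V=e^{\alpha F}+e^{\alpha G}$ satisfies*

$$V(y)\ge e^{a|y|}\qquad\text{and}\qquad\mathcal LV\le C-cV .$$

*Proof.* **Step 1: the two linear functions.** Put

$$w^T=-\theta e_\ell^TA^{-1},\qquad p^T=-\mathbf 1^TA^{-1},\qquad g=kw_1,\qquad m=\mu-w^Tb=\mu-\theta x^\circ_\ell .$$

By (H1), $w\ge0$ and all entries of $p$ are positive. By (H2), $g>0$. By (H3), $0<m\le\mu$. Let

$$\delta=z_1-z_2,\qquad \Lambda=1+|x|+z_1+z_1z_2 .$$

Since $\mathcal Lx=Ax+b+kz_1e_1$ and $\mathcal Lz_1=\mu-\eta z_1z_2$, we have

$$\begin{aligned}
\mathcal L\delta&=\mu-\theta x_\ell,\\
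\mathcal L(w^Tx)&=\mu-\theta x_\ell+gz_1-m,\\
\mathcal L(p^Tx+z_1/\eta)&=(1+p^Tb+\mu/\eta)+(1+kp_1)z_1-\Lambda .
\end{aligned}\tag{1}$$

Choose $\varepsilon>0$ so small that $U=\varepsilon(p^Tx+z_1/\eta)$ satisfies

$$\mathcal LU\le m+gz_1-\varepsilon\Lambda .$$

Set $R=8g/\varepsilon$ and $N=1+2R\max_iw_i$, and define

$$\boxed{\,F=U+w^Tx-\delta,\qquad G=U-w^Tx+N\delta .\,}$$

By (1), and since $N\ge1$ and $m\le\mu$,

$$\begin{aligned}
\mathcal LF&\le 2gz_1-\varepsilon\Lambda,\\
\mathcal LG&\le 2m+(N-1)(\mu-\theta x_\ell)-\varepsilon\Lambda\ \le\ (N+1)\mu-\varepsilon\Lambda .
\end{aligned}\tag{2}$$

**Step 2: exponentiation.** The total reaction rate is at most $\kappa\Lambda$ for some constant $\kappa$. Each reaction changes $F$ and $G$ by at most some constant $J$ in absolute value. Choose $\alpha>0$ with $\alpha J\le1$ and $\alpha J^2\kappa\le\varepsilon/2$. Since $e^s-1\le s+s^2$ for $|s|\le1$,

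$$\mathcal Le^{\alpha h}\le\alpha e^{\alpha h}\Big(\mathcal Lh+\frac\varepsilon2\Lambda\Big)\qquad\text{for }h=F,G.\tag{3}$$

Adding these two inequalities and using (2) gives

$$\frac1\alpha\mathcal LV+\frac\varepsilon4\Lambda V\ \le\ e^{\alpha F}\Big(2gz_1-\frac\varepsilon4\Lambda\Big)+e^{\alpha G}\Big((N+1)\mu-\frac\varepsilon4\Lambda\Big).\tag{4}$$

**Step 3: where $F$ fails, $G$ dominates.** The first term on the right of (4) is positive only if $\Lambda<Rz_1$. In that case $|x|\le Rz_1$ and $z_2\le R$. Then $2w^Tx\le(N-1)z_1$, and so

$$G-F=(N+1)(z_1-z_2)-2w^Tx\ \ge\ 2z_1-(N+1)R .$$

The first term is then at most

$$2gz_1e^{-2\alpha z_1}\,e^{\alpha(N+1)R}\,e^{\alpha G},$$

and $z_1e^{-2\alpha z_1}$ is bounded. Hence there is a constant $C_1$ such that, at every state, the right side of (4) is at most

$$e^{\alpha G}\Big(C_1-\frac\varepsilon4\Lambda\Big).$$

This expression is positive only where $\Lambda<4C_1/\varepsilon$. There $|x|$ and $z_1$ are bounded, so $G\le U+Nz_1$ is bounded above. The right side of (4) is thus at most a constant $C_2>0$. As $\Lambda\ge1$, we obtain

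$$\mathcal LV\le\alpha C_2-\frac{\alpha\varepsilon}{4}V .$$

**Step 4: growth.** Let $H=\max(F,G)$. The identity $NF+G=(N+1)U+(N-1)w^Tx$ gives $U\le H$, so $|x|+z_1$ is at most a constant multiple of $H$. Also $z_2\le F+z_1\le H+z_1$. Therefore $a|y|\le\alpha H$ for some $a>0$, and $V\ge e^{\alpha H}\ge e^{a|y|}$. ∎

### S2. A Common Reachable State

**Lemma 4.** *The state $0$ can be reached from every state.*

*Proof.* First, some state with $x_\ell\ge1$ can be reached. Otherwise the measurement reaction would never fire, and $\mathbb E[Z_1(t)-Z_2(t)]$ would grow like $\mu t$. This contradicts Lemma 3 and part (i) of the criterion.

At a state with $x_\ell\ge1$, the reference and measurement reactions are both enabled, and neither changes $x$. Fire them until $z_1=z_2$. Then fire the comparison reaction until $z_1=z_2=0$.

Finally, if $x\neq0$, then

$$\sum_r\big(\lambda_r(x)-\lambda_r(0)\big)\,p^T\zeta_r=p^TAx=-|x|<0 .$$

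Since $\lambda_r(x)\ge\lambda_r(0)\ge0$, some enabled open-loop reaction strictly decreases $p^Tx$. The sublevel sets of $p^Tx$ in $\mathbb N_0^d$ are finite, so repeating this step leads to $x=0$. ∎

### S3. Proof of Theorem 1

By Lemmas 3 and 4, both parts of the drift criterion apply. Taking $|f|\le1$ gives (a) for a fixed initial state, and dominated convergence extends it to any initial distribution. Every polynomial is bounded by a multiple of $e^{a|y|}\le V$, which gives (b).

For (c), let $h$ be a linear function. The reaction rates are polynomials, so by (b) each reaction fires a finite expected number of times in $[0,t]$, and

$$\mathbb E[h(Y(t))]-h(Y(0))=\int_0^t\mathbb E[\mathcal Lh(Y(s))]\,ds .$$

Again by (b), the left side is bounded and the integrand tends to $\mathbb E_\pi[\mathcal Lh]$. Hence $\mathbb E_\pi[\mathcal Lh]=0$. Taking $h=\delta$, then $h=w^Tx-\delta$, then the coordinates of $x$, we find

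$$\theta\,\mathbb E_\pi[X_\ell]=\mu,\qquad g\,\mathbb E_\pi[Z_1]=m,\qquad A\,\mathbb E_\pi[X]+b+k\,\mathbb E_\pi[Z_1]\,e_1=0 .$$

Since $km/g=u^*$, these are the limits in (c). ∎

**Necessity of (H3).** The computation just made uses only (H1), (H2), (a) and (b). With $h=z_1$ it also gives $\eta\,\mathbb E_\pi[Z_1Z_2]=\mu>0$. Thus $m=g\,\mathbb E_\pi[Z_1]>0$, which is (H3).

### S4. Proof of Proposition 2

The rate equations preserve the nonnegative orthant. Along a solution, the derivative of a linear function $h$ is given by the same polynomial as $\mathcal Lh$. So (2) holds for time derivatives, and (3) holds by the chain rule. Steps 3 and 4 of Lemma 3 do not use the fact that the state has integer coordinates. Therefore $\dot V\le C-cV$ and $V\ge e^{a|y|}$ on the whole orthant. Every nonnegative solution thus exists for all $t\ge0$ and satisfies $\limsup_{t\to\infty}e^{a|y(t)|}\le C/c$. ∎
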